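# Fourier's law from a minimum principle for ordered and disordered harmonic chains under energy conserving noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of planar harmonic oscillators between two heat reservoirs, with a noise that rotates each velocity at random. We show that its thermal resistance is exactly the minimum of a local quadratic form in the position-velocity covariances. From this we prove Fourier's law when the masses, springs, pinnings and noise intensities form any bounded, nondegenerate ergodic sequence. For almost every sample the conductivity has a finite positive limit and the temperature profile becomes linear. The limit is the same for fixed and free ends and equals the Green–Kubo conductivity. For the ordered unpinned chain with fixed ends we prove that $\kappa_L=kL/[\lambda L+(4\lambda/\pi)\ln L+O(1)]$ at every noise intensity $\lambda>0$, and we find the constants of the large-$\lambda$ expansion in closed form.

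## I. Introduction

A chain of $L$ particles held between temperatures $T_A$ and $T_B$ obeys Fourier's law if its heat flux $J$ is such that $\kappa_L=JL/(T_A-T_B)$ has a finite positive limit as $L\to\infty$. The purely harmonic chain fails this test [1], but a bulk noise can repair it. For the self-consistent reservoirs of Bolsterli, Rich and Visscher [2], the law was proved in the ordered pinned crystal by Bonetto, Lebowitz and Lukkarinen [3]. Bernardin and Olla [4] proved it for an ordered unpinned chain with an energy exchange noise. Dhar, Venkateshan and Lebowitz [5] showed that velocity flips give the same stationary covariances as self-consistent reservoirs.

Landi and de Oliveira [6] introduced planar oscillators whose velocities are rotated at a rate $\lambda$. For the ordered chain with spring constant $k$ and bath coupling $\gamma$, they proposed that at large $\lambda$ and $L$

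$$\kappa_L=\frac{kL}{k/\gamma+c\gamma+\lambda L},\tag{1}$$

with $c=1.20938909(5)$. The large-$L$ behavior of their coefficients was determined numerically.

Less is known about disordered chains, whose study goes back to Rich and Visscher [7]. The rigorous results known to us concern equilibrium dynamics. Bernardin [8] bounded the Green–Kubo conductivity and proved that its homogenized version exists. Bernardin and Huveneers [9] treated the Green–Kubo conductivity with random pinning. Erignoux and Simon [10] derived the equilibrium energy fluctuations with an additional exchange noise. The steady state was studied numerically in Ref. [5]. Its authors expected, without proof, that the conductivity is independent of the boundary conditions and equals the Green–Kubo value.

The present paper has three results. First, the resistance of every finite chain obeys an exact minimum principle. Second, for almost every sample of an ergodic chain, pinned or not,

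$$\lim_{L\to\infty}\kappa_L=\kappa_{\rm GK}\in(0,\infty),\tag{2}$$

and the temperature profile is linear. This includes the velocity-flip chain, and so proves the expectation of Ref. [5] in one dimension. Third, for the ordered chain we replace Eq. (1) by

$$\kappa_L=\frac{kL}{k/\gamma+c_L\gamma+r_L\lambda+\delta_L},\qquad -\frac{4\gamma^2}{\lambda+\gamma}\le\delta_L\le\frac{2k}{\lambda},\tag{3}$$

valid for all $L\ge2$ and all $k,\gamma,\lambda>0$. The numbers $r_L$ and $c_L$ are explicit and satisfy

$$r_L=L+\frac4\pi\ln L+\beta+o(1),\qquad c_L\to 8-\frac{64}{3\pi},\tag{4}$$

with $\beta$ given in Eq. (34).

The minimum principle is an analogue of Thomson's principle for resistor networks [11]. It is related to the variational formula for equilibrium resolvents [12] used in Refs. [5,8]. Variational principles for the conductivity of energy exchange processes appear in Ref. [13]. We take the use of stationary trial fields from stochastic homogenization [14]. Covariance equations were treated as a planar boundary value problem, for a momentum conserving noise, in Ref. [15].

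## II. Model

Particle $i=1,\dots,L$ has mass $m_i$ and displacement $\mathbf x_i\in\mathbb R^2$. With $\mathbf x_0=\mathbf x_{L+1}=0$, the potential is

$$U=\frac12\sum_{i=0}^L(\mathbf x_{i+1}-\mathbf x_i)\cdot K_i(\mathbf x_{i+1}-\mathbf x_i)+\frac12\sum_{i=1}^L\mathbf x_i\cdot W_i\mathbf x_i ,\tag{5}$$

where $K_i$ and $W_i$ are symmetric nonnegative $2\times2$ matrices. In the variables $q_i=\sqrt{m_i}\,\mathbf x_i$ and $p_i=\dot q_i$, the Itô equations of motion are

$$\dot p_i=-\frac{\partial U}{\partial q_i}-(\lambda_i+\gamma_i)p_i+\sqrt{2\lambda_i}\,\Omega p_i\,\zeta_i+\sqrt{2\gamma_iT_i}\,\xi_i .\tag{6}$$

Here $\Omega$ is the rotation by $\pi/2$, and $\zeta_i\in\mathbb R$, $\xi_i\in\mathbb R^2$ are independent standard white noises. Among the $\gamma_i$ only $\gamma_1$ and $\gamma_L$ are nonzero, and $T_1=T_A$, $T_L=T_B$.

The sample $(m_i,\lambda_i,K_i,W_i)_{i\in\mathbb Z}$ is a stationary ergodic sequence, with average $\mathbb E$. It may be constant, periodic, quasiperiodic or random. We make two assumptions.

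(i) For some constant $C_0$, the numbers $m_i,\lambda_i,\operatorname{tr}K_i,\gamma_1,\gamma_L$ lie in $[1/C_0,C_0]$, and $\operatorname{tr}W_i\le C_0$.

(ii) The form (5) is positive definite for every $L$.

Equation (5) describes fixed ends. Given such a sample, we also allow the two end springs of the finite chain to be replaced by any nonnegative matrices of trace at most $C_0$. The choice $K_0=K_L=0$ gives free ends.

The three potentials of Ref. [6] have $m_i=1$, $\lambda_i=\lambda$ and

I) $K=kI$ and $W=0$;

II) $K=k\begin{pmatrix}1&\alpha\\ \alpha&1\end{pmatrix}$ and $W=0$, where we take $0\le\alpha<1$;

III) $K=\operatorname{diag}(k,0)$ and $W=\operatorname{diag}(0,k')$.

We write $U=|w|^2/2$, where $w=Bq$ has the components

$$w_i=\begin{pmatrix}K_i^{1/2}(\mathbf x_{i+1}-\mathbf x_i)\\ W_i^{1/2}\mathbf x_i\end{pmatrix},\qquad i=0,\dots,L .\tag{7}$$

The force matrix is $A=B^\dagger B$, where $\dagger$ denotes the transpose. The energy flux from $i$ to $i+1$ is

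$$-\tfrac12(\dot{\mathbf x}_i+\dot{\mathbf x}_{i+1})\cdot K_i(\mathbf x_{i+1}-\mathbf x_i)=\sum_l w_i^\dagger N_{il}\,p_l,\qquad N_{il}=-\frac{\delta_{l,i}+\delta_{l,i+1}}{2\sqrt{m_l}}\begin{pmatrix}K_i^{1/2}\\0\end{pmatrix}.\tag{8}$$

Matrix indices label sites, so the entries are blocks. We put $(M,M')=\operatorname{tr}M^\dagger M'$ and $|M|^2=(M,M)$. A quadratic form written with two arguments denotes its symmetric bilinear form.

## III. Covariances

### A. General harmonic potentials

Let $X=\langle ww^\dagger\rangle$, $F=\langle wp^\dagger\rangle$ and $Y=\langle pp^\dagger\rangle$. If $P_L$ is the projection on the range of $B$, then $X=P_LXP_L$ and $F=P_LF$. We work in this space of triples. The local temperature is $\theta_i=\frac12\operatorname{tr}Y_{ii}$. We split $Y$, and any symmetric matrix of the same shape, as $Y^\parallel+Y^\perp$ with $Y^\parallel_{il}=\delta_{il}\theta_iI$.

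Define $\mathcal BF=BF^\dagger+FB^\dagger$ and $\mathcal CF=B^\dagger F+F^\dagger B$. Itô's formula gives

$$\dot X=\mathcal BF,\qquad \dot F=BY-XB-F\Lambda,\qquad \dot Y=-\mathcal CF-\mathcal SY+D,\tag{9}$$

where $\Lambda$ and $D$ are diagonal with blocks $(\lambda_i+\gamma_i)I$ and $2\gamma_iT_iI$. Since $\Omega Y_{ii}\Omega^\dagger=\theta_iI-Y^\perp_{ii}$, the damping operator is

$$(\mathcal SY)_{il}=\eta_{il}Y_{il}^\perp+2\gamma_iY^\parallel_{il},\qquad \eta_{il}=\lambda_i+\lambda_l+\gamma_i+\gamma_l+2\lambda_i\delta_{il}.\tag{10}$$

If all $K_i$ and $W_i$ are multiples of $I$, Eqs. (9) preserve matrices of the form $M\otimes I$. They then reduce to the equations of the scalar chain with flip rates $\lambda_i/2$ [5,6]. All our results therefore hold for that chain, with half the conductivity.

In the steady state $\mathcal BF=0$, and this implies

$$F=BZ,\qquad Z^\dagger=-Z.$$

If $A$ is invertible, $Z$ is $\langle qp^\dagger\rangle$. In general, let $\Pi$ project on the range of $A$ and write $F=BZ_0$ with $Z_0=\Pi Z_0$. Then $\Pi(Z_0+Z_0^\dagger)\Pi=0$, and we may take $Z=Z_0-(1-\Pi)Z_0^\dagger$. Conversely, every antisymmetric $Z$ satisfies $\mathcal B(BZ)=0$ and $\mathcal C(BZ)=[A,Z]$.

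For antisymmetric $Z$ define

$$j_i(Z)=\frac{\operatorname{tr}(K_iZ_{i,i+1})}{\sqrt{m_im_{i+1}}}\quad(1\le i<L),\qquad j_0=j_L=0.$$

Using $\operatorname{tr}(K_iZ_{ll})=0$ and $A_{i,i+1}=-K_i/\sqrt{m_im_{i+1}}$, we find

$$\big(N_{il},(BZ)_{il}\big)=\tfrac12 j_i(Z)\qquad(1\le i<L,\ \ l=i,i+1),\tag{11}$$

$$\operatorname{tr}[A,Z]_{ii}=2\,[j_i(Z)-j_{i-1}(Z)].\tag{12}$$

By Eqs. (8) and (11), $j_i$ is the mean flux through bond $i$.

Any prescribed fluxes $g_i$ are produced by the antisymmetric nearest-neighbor matrix $\sigma(g)$ with $\sigma(g)_{i,i+1}=g_i\sqrt{m_im_{i+1}}\,I/\operatorname{tr}K_i$. We say that an antisymmetric $Z$ has *unit flux* if $j_i(Z)=1$ on every bond.

### B. Minimum principle

Let

$$e_{il}(F)=(\lambda_l+\gamma_l)|F_{il}|^2+\frac{|(\mathcal CF)^\perp_{il}|^2}{2\eta_{il}},\qquad Q_L(F)=\sum_{i,l}e_{il}(F),\tag{13}$$

where blocks outside a matrix count as zero. We shall show that the stationary covariances are unique and that, for $T_A\ne T_B$,

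$$\frac{L}{\kappa_L}=R_c+\min_{Z\ \text{of unit flux}}Q_L(BZ),\qquad R_c=\frac1{2\gamma_1}+\frac1{2\gamma_L}.\tag{14}$$

Consider any stationary solution, with $F=BZ$. By Eq. (12), the two parts of the last of Eqs. (9) read

$$Y^\perp_{il}=-(\mathcal CF)^\perp_{il}/\eta_{il},\qquad j_i-j_{i-1}=2\gamma_i(T_i-\theta_i).\tag{15}$$

Thus all bonds carry the same flux $J$, and $\theta_1-\theta_L=T_A-T_B-R_cJ$.

Now pair the second of Eqs. (9) with $F'=BZ'$, where $Z'$ is any antisymmetric matrix. The matrix $X$ drops out, because $(F',XB)=\frac12(\mathcal BF',X)=0$. What remains is $(F',F\Lambda)=\frac12(\mathcal CF',Y)$. Inserting Eqs. (12) and (15), we obtain

$$Q_L(BZ',F)=\sum_{i=1}^{L-1}(\theta_i-\theta_{i+1})\,j_i(Z').\tag{16}$$

The choice $Z'=Z$ gives

$$Q_L(F)+R_cJ^2=J(T_A-T_B).\tag{17}$$

If the right-hand side vanishes, then $F=0$ and $J=0$. Equation (16) with $Z'=\sigma(g)$ then makes all $\theta_i$ equal, and by Eq. (15) they equal both $T_A$ and $T_B$. This has two consequences.

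First, when $T_A=T_B=0$ we get $Y=0$ and $XB=0$, hence $X=0$. The stationary linear system therefore has exactly one solution for any temperatures.

Second, $J\neq0$ when $T_A\ne T_B$. By Eq. (16), $\hat F=F/J$ is $Q_L$-orthogonal to $BZ'$ whenever $Z'$ carries no flux. Hence, for every $Z'$ of unit flux,

$$Q_L(BZ')=Q_L(\hat F)+Q_L(BZ'-\hat F).\tag{18}$$

Together with Eq. (17), this proves Eq. (14).

The stationary solution also attracts all initial covariances. By linearity it suffices to check this for $D=0$ and nonnegative initial data. The covariance matrix then stays nonnegative and its trace does not increase. Its time averages can accumulate only at stationary solutions, that is, at zero. The monotone trace therefore tends to zero.

## IV. Analytical results

### A. The infinite chain

In Secs. IV A–C the symbols $B,A,N,\dots$ refer to the infinite chain, with all $\gamma_i=0$. The finite matrices carry a subscript $L$.

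Call a block matrix on $\mathbb Z\times\mathbb Z$ *stationary* if it is a measurable function of the sample, and shifting the sample shifts both of its indices. The stationary matrices of a given block shape with

$$\|F\|^2=\mathbb E\sum_l|F_{0l}|^2=\mathbb E\sum_l|F_{l0}|^2<\infty$$

form a Hilbert space, with product $\langle\!\langle\cdot,\cdot\rangle\!\rangle$. We use two standard facts.

(a) Multiplication on either side by a uniformly bounded stationary operator $M$ is bounded, and its adjoint is multiplication by $M^\dagger$. If stationary projections $M_n$ converge strongly to $M$, then $M_nF\to MF$ and $FM_n\to FM$, by dominated convergence.

(b) Let $a_{il}$ be a stationary array with $\mathbb E\sum_l|a_{0l}|<\infty$. By Birkhoff's ergodic theorem, the sum of its rows (or columns) $1,\dots,L$ is almost surely $L\,\mathbb E\sum_la_{0l}+o(L)$. In particular, a single row or column at bounded distance from $0$ or $L$ contributes $o(L)$.

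Define

$$Q(F)=\mathbb E\sum_le_{0l}(F),\qquad \rho=\inf\{Q(BZ):\ Z\text{ stationary, of unit flux, }\|Z\|<\infty\}.\tag{19}$$

Our main result is that, under assumptions (i) and (ii), almost every sample satisfies

$$\lim_{L\to\infty}\kappa_L=\frac1\rho=\kappa_{\rm GK},\qquad \lim_{L\to\infty}\ \max_{1\le n\le L}\Big|\theta_n-T_A-\frac nL(T_B-T_A)\Big|=0,\tag{20}$$

where $\kappa_{\rm GK}$ is defined in Eq. (28). The number $\rho$ is not random and involves neither the reservoirs nor the end springs.

Equation (11) and the Cauchy–Schwarz inequality give

$$0<\mathbb E\,\frac{\lambda_0m_0+\lambda_1m_1}{\operatorname{tr}K_0}\le\rho\le Q(B\sigma(1))<\infty .\tag{21}$$

For potentials I–III the lower bound is exact. To see this, take $Z_{il}=f(l-i)\,E/\operatorname{tr}K$, where $E$ projects on the range of $K$. Let $f$ be odd, fall linearly from $f(1)=1$ to $f(n+1)=0$, and vanish beyond. Then $[A,Z]=0$ and $Q(BZ)=2\lambda(1+1/n)/\operatorname{tr}K$. The conductivity is therefore $k/\lambda$ for I and II, and $k/(2\lambda)$ for III.

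The proof of Eq. (20) needs two preparations.

*The range of $B$.* Write the polar decomposition $B=V\sqrt A$, and let $P=VV^\dagger$ and $\Pi=V^\dagger V$. These project on the closure of the range of $B$ and on the orthogonal complement of its kernel. We have $\mathbb E\operatorname{tr}P_{00}=\|V\|^2=\mathbb E\operatorname{tr}\Pi_{00}\le2$.

Let $P_L^0\le P$ project on the vectors $Bq$ with $q$ supported in $\{2,\dots,L-1\}$. By (ii) its rank is $2L-4$, so

$$0\le\sum_{i=0}^L\operatorname{tr}(P-P_L^0)_{ii}=L\,(\mathbb E\operatorname{tr}\Pi_{00}-2)+o(L).\tag{22}$$

It follows that $\Pi=1$. Thus $B$ is injective, and the sum in Eq. (22) is $o(L)$.

*A regularized problem.* For $s>0$ put $Q^s(F)=\mathbb E\sum_le^s_{0l}(F)$, where

$$e^s_{il}(F)=(s+\lambda_l)|F_{il}|^2+\frac{|(\mathcal CF)_{il}^\perp|^2}{2(s+\eta_{il})}+\frac{|(\mathcal CF)_{il}^\parallel|^2+|(\mathcal BF)_{il}|^2}{2s}.\tag{23}$$

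This form is bounded and coercive, and its operator is

$$\mathcal H_sF=F(s+\Lambda)+s^{-1}(\mathcal BF)B+B(s+\mathcal S)^{-1}\mathcal CF .\tag{24}$$

Let $N'$ be either $N$ or $PN$, and let $F_s=\mathcal H_s^{-1}N'$. Then

$$\varphi(s):=\langle\!\langle N',F_s\rangle\!\rangle=Q^s(F_s)=\max_F\big[2\langle\!\langle N',F\rangle\!\rangle-Q^s(F)\big].\tag{25}$$

We claim that, for both choices of $N'$,

$$\lim_{s\to0}\varphi(s)=1/\rho.\tag{26}$$

If $Z$ has unit flux, then $\langle\!\langle N',BZ\rangle\!\rangle=1$ and the last term of Eq. (23) vanishes for $F=BZ$. Inserting multiples of $BZ$ in Eq. (25) gives $\liminf\varphi(s)\ge1/\rho$.

For the converse, Eq. (25) shows that $\|F_s\|$ and $Q^s(F_s)$ stay bounded. Choose a sequence $s\to0$ along which $\varphi(s)$ tends to its upper limit and $F_s$ converges weakly to some $F$. The last term of Eq. (23) forces $\mathcal BF=0$ and $(\mathcal CF)^\parallel=0$. The first of these gives $BF^\dagger(1-P)=0$, so $F=PF$ because $B$ is injective. By weak lower semicontinuity,

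$$\limsup_{s\to0}\varphi(s)\le2\tau-Q(F),\qquad \tau=\langle\!\langle N,F\rangle\!\rangle .$$

Let $\Pi_n$ be the spectral projection of $A$ on $(1/n,\infty)$, and set $Z_n=\Pi_nA^{-1}B^\dagger F\Pi_n$. Then

$$Z_n+Z_n^\dagger=\Pi_nA^{-1}B^\dagger(\mathcal BF)BA^{-1}\Pi_n=0,\qquad BZ_n=V\Pi_nV^\dagger F\Pi_n\to F,$$

where the limit follows from (a). By Eq. (11), the fluxes $j_i(Z_n)$ converge in mean square to a stationary sequence of mean $\tau$. By Eq. (12) and $(\mathcal CF)^\parallel=0$, that sequence does not depend on $i$. By ergodicity it equals $\tau$.

The matrices $\tilde Z_n=Z_n+\sigma(\tau-j(Z_n))$ thus carry the flux $\tau$ exactly, and $B\tilde Z_n\to F$. Hence $Q(F)\ge\rho\tau^2$. Since $2\tau-\rho\tau^2\le1/\rho$, Eq. (26) follows.

### B. Fourier's law

*Upper bound on the resistance.* Fix $\epsilon>0$. There is a bounded, banded, stationary $Z$ of unit flux with $Q(BZ)\le\rho+\epsilon$. To construct it, take a near minimizer in Eq. (19) and delete the blocks for which $|i-l|$ or $|Z_{il}|$ exceeds a threshold. Then restore the flux with $\sigma$. The change tends to zero in norm as the threshold grows.

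Let $Z^{(n)}$ be the restriction of $Z$ to $\{1,\dots,n\}^2$, for $n\le L$. Restriction and the ends of the chain affect only a bounded number of bounded terms. By (b), therefore,

$$Q_L(B_LZ^{(n)})=nQ(BZ)+o(L),\qquad Q_L(B_LZ^{(n)},B_LZ^{(L)})=nQ(BZ)+o(L),\tag{27}$$

uniformly in $n$. Since $Z^{(L)}$ has unit flux and $\epsilon$ is arbitrary, $\limsup Q_L(\hat F)/L\le\rho$. In particular, $|\hat F|^2=O(L)$.

*Lower bound on the resistance.* Extend $\hat F$ by zero to the infinite chain, and take $N'=N$. The equation $\mathcal H_sF_s=N$ holds entry by entry, almost surely. Pairing it with $\hat F$ gives the finite sum

$$(N,\hat F)=\sum_{i,l}e^s_{il}(F_s,\hat F).$$

On the left, rows $1,\dots,L-1$ contribute $L-1$ by Eq. (11). Rows $0$ and $L$ contribute $O(\sqrt L)$.

On the right, consider first $2\le i,l\le L-1$. There $\mathcal B\hat F$ and $\mathcal C\hat F$ agree with their finite-chain values, so the last term of Eq. (23) vanishes for $\hat F$. Hence $e^s_{il}(\hat F)\le(1+C_0s)e_{il}(\hat F)$. By the Cauchy–Schwarz inequality and (b), these terms total at most

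$$\big[(\varphi(s)L+o(L))\,(1+C_0s)\,Q_L(\hat F)\big]^{1/2}.$$

Every other nonzero term has $i$ or $l$ in $\{0,1,L,L+1\}$. On these rows and columns, $e^s_{il}(F_s)$ sums to $o(L)$ by (b), while $e_{il}^s(\hat F)$ sums to $O(L)$ at fixed $s$. They therefore contribute $o(L)$, whatever the end springs are. We conclude that

$$\liminf_{L\to\infty}\frac{Q_L(\hat F)}{L}\ge\frac1{(1+C_0s)\,\varphi(s)}.$$

Letting $s\to0$ along a sequence and using Eq. (26), we get $Q_L(\hat F)/L\to\rho$. By Eq. (14), $\kappa_L\to1/\rho$.

*Temperature profile.* The matrix $Z^{(n)}$ carries flux one on the bonds $i<n$ and zero on the others. Equation (16) then gives

$$(\theta_1-\theta_n)/J=Q_L(B_LZ^{(n)},\hat F).$$

By Eq. (18), $Q_L(B_LZ^{(L)}-\hat F)\le\epsilon L+o(L)$. Replacing $\hat F$ by $B_LZ^{(L)}$ and using Eq. (27), we find

$$\big|(\theta_1-\theta_n)/J-n\rho\big|\le\big[\epsilon+\sqrt{\epsilon(\rho+\epsilon)}\big]L+o(L),$$

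uniformly in $n$. Since $JL\to(T_A-T_B)/\rho$ and $\theta_1=T_A-J/(2\gamma_1)\to T_A$, the profile in Eq. (20) follows.

### C. Green–Kubo formula

Disconnect the reservoirs and start the finite chain in equilibrium at temperature $T$. Then $w$ and $p$ are independent centered Gaussian vectors with covariances $TP_L$ and $TI$. The total flux is $\mathcal J=w^\dagger N_Lp$, where $N_L$ retains rows $1,\dots,L-1$ of $N$. As in Refs. [5,8], define

$$\kappa_{\rm GK}=\lim_{s\to0}\lim_{L\to\infty}\int_0^\infty e^{-st}G_L(t)\,dt,\qquad G_L(t)=\frac{\langle\mathcal J(t)\mathcal J(0)\rangle}{LT^2}.\tag{28}$$

We show that both limits exist for almost every sample and that $\kappa_{\rm GK}=1/\rho$.

The correlations of $\mathcal J(0)/T^2$ with $ww^\dagger$, $wp^\dagger$ and $pp^\dagger$ at time $t$ solve Eqs. (9) with $\gamma_i=0$. Their initial value is $(0,P_LN_L,0)$. Let $\mathcal L_L$ be the generator of these equations, and identify $F$ with $(0,F,0)$. Then

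$$G_L(t)=L^{-1}\big(N_L,e^{t\mathcal L_L}P_LN_L\big).$$

The generator is bounded uniformly in $L$. Differentiation shows that $|X|^2+2|F|^2+|Y|^2$ does not increase, so $G_L(t)$ is bounded uniformly in $L$ and $t$.

The $n$th derivative of $G_L$ at zero is $L^{-1}(M_L,P_LN_L)$, where $M_L$ is the $F$-component of $(\mathcal L_L^*)^nN_L$. The generator is local. Hence $M_L$ agrees, apart from a bounded number of bounded blocks, with the restriction of its banded stationary counterpart $M$.

Moreover, $|(P_L-P)N_L|^2=o(L)$. Indeed, $P_L-P_L^0$ is a projection of rank at most four, and $P-P_L^0$ is a projection controlled by Eq. (22). By (b), the derivative therefore converges to $\langle\!\langle M,PN\rangle\!\rangle$. The Taylor series are dominated uniformly in $L$, so

$$G_L(t)\to G(t)=\langle\!\langle N,e^{t\mathcal L}PN\rangle\!\rangle ,$$

where $\mathcal L$ generates Eqs. (9) on stationary matrices.

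Now take the Laplace transform of Eqs. (9). The first and third equations give $X=s^{-1}\mathcal BF$ and $Y=-(s+\mathcal S)^{-1}\mathcal CF$. The second then becomes $\mathcal H_sF=PN$. Since the evolution preserves the relations $X=PXP$ and $F=PF$,

$$\int_0^\infty e^{-st}G(t)\,dt=\langle\!\langle PN,\mathcal H_s^{-1}PN\rangle\!\rangle .$$

Dominated convergence and Eq. (26) give $\kappa_{\rm GK}=1/\rho$, which completes the proof of Eq. (20). The same argument applies to the ring used in Refs. [5,8], because closing the chain changes only a bounded number of blocks of $B_L$ and $N_L$.

### D. Symmetric and uncoupled potential

We now derive Eq. (3), for potential I with fixed ends and $\gamma_1=\gamma_L=\gamma$. Here the force matrix is $kA'\otimes I$, where $A'$ is tridiagonal with entries $-1,2,-1$. By the reduction in Sec. III A, the minimizer has the form $Z=z\otimes I/(2k)$, with $z$ antisymmetric and $z_{i,i+1}=1$. Set $z_{il}=0$ when an index equals $0$ or $L+1$. Equation (14) becomes

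$$\frac{kL}{\kappa_L}=\frac k\gamma+\min_z\Big[\lambda\,r(z)+\gamma\,c(z)+\frac k2\sum_{1\le i<l\le L}\frac{[A',z]_{il}^2}{2\lambda+\gamma_i+\gamma_l}\Big],\tag{29}$$

where

$$r(z)=\frac12\sum_{l=1}^L\sum_{i=0}^L(z_{i+1,l}-z_{il})^2,\qquad c(z)=\frac12\sum_{l\in\{1,L\}}\sum_{i=0}^L(z_{i+1,l}-z_{il})^2 .$$

The constraint alone gives $r\ge L-1$ and $c\ge1$. The nearest-neighbor matrix has $r=2(L-1)$, $c=2$ and a diagonal commutator. Hence

$$\frac k\gamma+\gamma+\lambda(L-1)\le\frac{kL}{\kappa_L}\le\frac k\gamma+2\gamma+2\lambda(L-1).\tag{30}$$

This fixes $\kappa_L$ within a factor of two across the whole ballistic to diffusive crossover.

To obtain Eq. (3), let $h$ minimize $r$ alone, and define $r_L=r(h)$ and $c_L=c(h)$. Any admissible $z=h+g$ satisfies $r(z)=r_L+r(g)\ge r_L+c(g)$. Since $c$ is a nonnegative quadratic form,

$$\lambda\,c(g)+\gamma\,c(h+g)\ge\frac{\lambda\gamma}{\lambda+\gamma}\,c_L .$$

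Dropping the last term of Eq. (29) therefore gives $\delta_L\ge-c_L\gamma^2/(\lambda+\gamma)$. The trial matrix $z=h$ gives $\delta_L\le\frac{k}{4\lambda}\sum_{i<l}[A',h]_{il}^2$. Equation (3) follows from the bounds $c_L<4$ and $\sum_{i<l}[A',h]_{il}^2<8$, which we prove next.

### E. Fourier method of computing $r_L$ and $c_L$

By antisymmetry, $2r(z)$ is the sum of squared differences over all edges of the triangle $0\le i\le l\le L+1$. Thus $h$ is discrete harmonic at its free entries, those with $1\le i$ and $i+2\le l\le L$. At the remaining interior points $h=1$.

Summation by parts then shows that $2r_L$ is the total flux of $h$ into the boundary, where $h$ vanishes. Using the symmetry $h_{il}=h_{L+1-l,L+1-i}$, we get

$$r_L=L-1+\sum_{l=2}^Lh_{1l},\qquad c_L=\sum_{l=1}^L(h_{1,l+1}-h_{1l})^2 .\tag{31}$$

Put $H(i,n)=h_{i,n+1}$ for $0\le i\le n\le L$, and $H(n,i)=2-H(i,n)$ for $i<n$. This function is harmonic on the whole square $\{1,\dots,L-1\}^2$. It equals $0$ on the sides $i=0$ and $n=L$, and $2$ on the other two sides.

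For $\nu=1,\dots,L-1$ let

$$\phi_\nu=\frac{\pi\nu}{2L},\qquad \sinh\frac{\mu_\nu}2=\sin\phi_\nu,\qquad \hat H_\nu(i)=\sum_{n=1}^{L-1}H(i,n)\sin2n\phi_\nu .$$

The transform obeys

$$\hat H_\nu(i+1)+\hat H_\nu(i-1)-2\cosh\mu_\nu\,\hat H_\nu(i)=-2\sin2\phi_\nu,$$

with $\hat H_\nu(0)=0$ and $\hat H_\nu(L)=[1-(-1)^\nu]\cot\phi_\nu$. The solution is

$$\hat H_\nu(i)=[1-u_\nu(i)]\cot\phi_\nu,\qquad u_\nu(i)=\frac{\sinh\mu_\nu(L-i)+(-1)^\nu\sinh\mu_\nu i}{\sinh\mu_\nu L}.$$

For odd $\nu$ we have $u_\nu(1)=\cosh\mu_\nu-\sinh\mu_\nu\coth(\mu_\nu L/2)$. Also $\sum_{\nu\ \rm odd}\cos^2\phi_\nu=L/4$. Inserting the sine series in Eq. (31), and using Parseval's identity for $c_L$, we obtain

$$r_L=L-2+\frac4L\sum_{\nu\ \rm odd}f(\phi_\nu)\coth\frac{\mu_\nu L}{2},\qquad f(\phi)=\frac{\cos^2\phi\,\sqrt{1+\sin^2\phi}}{\sin\phi},\tag{32}$$

$$c_L=\frac8L\sum_{\nu=1}^{L-1}[1-u_\nu(1)]^2\cos^2\phi_\nu .\tag{33}$$

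*The two bounds.* Since $0\le u_\nu(1)\le1$ and $\sum_\nu\cos^2\phi_\nu=(L-1)/2$, we have $c_L<4$.

Let $\Delta_1$ be the second difference in the first argument. Then $[A',h]_{i,n+1}$ equals $-2\Delta_1H(i,n)$ for $n>i$, and $-\Delta_1H(i,i)$ for $n=i$. Harmonicity and the reflection make $\Delta_1H$ symmetric. Therefore

$$\sum_{i<l}[A',h]_{il}^2\le2\sum_{i,n=1}^{L-1}(\Delta_1H)^2=\frac{64}{L}\sum_\nu\sin^2\phi_\nu\cos^2\phi_\nu\sum_{i=1}^{L-1}u_\nu(i)^2 .$$

From $|u_\nu(i)|\le e^{-\mu_\nu i}+e^{-\mu_\nu(L-i)}$, the last sum is at most $4/(e^{2\mu_\nu}-1)$. Moreover, $e^{2\mu}-1=2e^\mu\sinh\mu\ge16\sin^2\phi$, because $e^\mu\ge(1+\sin\phi)^2\ge4\sin\phi$ and $\sinh\mu\ge2\sin\phi$. The right-hand side is thus at most $(16/L)\sum_\nu\cos^2\phi_\nu<8$. This completes the proof of Eq. (3).

*Large $L$.* In Eq. (33), $u_\nu(1)-e^{-\mu_\nu}\to0$ uniformly for $\phi_\nu$ bounded away from zero. The summand is bounded, so the sum tends to an integral. With $x=\sin\phi$ and $1-e^{-\mu}=2x(\sqrt{1+x^2}-x)$,

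$$c_L\to\frac{64}\pi\int_0^1x^2\sqrt{1-x^2}\,\big(1+2x^2-2x\sqrt{1+x^2}\big)\,dx=\frac{64}{\pi}\Big(\frac\pi{16}+\frac\pi{16}-\frac13\Big)=8-\frac{64}{3\pi}.$$

This is $1.20938909\ldots$, the constant found numerically in Ref. [6].

In Eq. (32), split the summand as $1/\phi+(f-1/\phi)+f\,(\coth-1)$. The first part is a harmonic sum and gives $\frac4\pi(\ln2L+\gamma_E)+o(1)$, where $\gamma_E$ is Euler's constant.

The second part is a Riemann sum of a continuous function. Using $f\,d\phi=\sqrt{1-x^4}\,dx/x$, its limit is

$$\frac4\pi\int_0^{\pi/2}\Big(f-\frac1\phi\Big)d\phi=\frac4\pi\Big(\ln\frac{2^{3/2}}\pi-\frac12\Big).$$

In the third part $\mu_\nu L\to\pi\nu$ for fixed $\nu$, and $\mu_\nu L/\nu$ is bounded below by a positive constant. Dominated convergence therefore applies. Adding the three parts, we obtain Eq. (4) with

$$\beta=-2+\frac4\pi\Big[\gamma_E-\frac12+\ln\frac{2^{5/2}}{\pi}+\sum_{\nu\ \rm odd}\frac{4}{\nu(e^{\pi\nu}-1)}\Big]\approx-0.923 .\tag{34}$$

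## V. Discussions and conclusions

Comparing Eq. (3) with the large-$\lambda$ expansion of Ref. [6] identifies the coefficients used there as $S_L=L/r_L$ and $C_L=c_LS_L$. In particular, $1-S_L\sim(4/\pi)(\ln L)/L$. A correction of this order was observed numerically in Ref. [6], but was left out of Eq. (1). Equations (3) and (4) show that, for every $\lambda>0$,

$$\frac{kL}{\kappa_L}-\lambda L=\frac{4\lambda}{\pi}\ln L+O(1).$$

The omitted term eventually exceeds both contact terms in Eq. (1). That equation has the correct limit $k/\lambda$, but no choice of its constants gives the leading finite-size correction.

The minimum principle uses neither translation invariance nor any assumption on the form of the stationary distribution. This is what allowed us to prove Fourier's law for disordered chains, together with the linear profile, the independence of the boundary conditions and the Green–Kubo formula. With disorder we have not obtained a rate of convergence in $L$. Nor have we proved the weak-noise behavior $\kappa\sim\lambda^{-1/2}$ observed for unpinned random masses [5], which Eq. (20) reduces to estimating the infimum (19).

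## Appendix: Exact solution for small systems

Equation (29) can be checked against the symbolic solutions of Ref. [6]. For $L=2$ there is no free entry, and $2k/\kappa_2=k/\gamma+2\gamma+2\lambda$.

For $L=3$ the only free entry is $y=z_{13}$, and

$$\frac{3k}{\kappa_3}=\frac k\gamma+2\gamma+4\lambda+\min_y\Big[2(\lambda+\gamma)(y^2-y)+\frac{ky^2}{2\lambda+\gamma}\Big]=\frac k\gamma+2\gamma+4\lambda-\frac{(\lambda+\gamma)^2(2\lambda+\gamma)}{k+2(\lambda+\gamma)(2\lambda+\gamma)} .$$

Both expressions agree with those given there.

For $L=4$, harmonicity gives $h_{13}=h_{24}=4/7$ and $h_{14}=2/7$. Hence $r_4=34/7$ and $c_4=66/49$, which reproduce the values $S_4=14/17$ and $C_4=132/119$ of Ref. [6].
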